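\documentclass[12pt,british]{article}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\torus}{\mathbb{T}^2}
\newcommand{\klein}{\mathbb{K}^2}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rp}{\mathbb{RP}^2}

\begin{document}

\title{The Borsuk-Ulam property for homotopy classes of\\ maps between surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ and $N$ be closed surfaces, and let $\tau$ be a free involution of $M$. A class $\beta\in[M,N]$ has the \emph{Borsuk-Ulam property} if each of its representatives takes equal values at the two points of some orbit of $\tau$. These classes are known when $\chi(M)=\chi(N)=0$. We study the problem for arbitrary $M$. If $N$ is the torus, we give an explicit classification for every $M$ and $\tau$. If $\chi(N)<0$, we show that there can be no effective classification: the property is undecidable for every fixed $M$ with $\chi(M)\leq -70$ and every $\tau$. If $N$ is the Klein bottle, we find a second obstruction in addition to that of Nielsen theory. Together they decide the question, except when $\chi(M)$ lies in an interval of length at most $52$ that is determined by the class.
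\end{abstract}

\section{Introduction}

The Borsuk-Ulam theorem~\cite{Borsuk} asserts that every map from $\mathbb{S}^n$ to $\R^n$ identifies a pair of antipodal points. One may ask the same question for maps from a space $M$, equipped with a free involution $\tau$, to a space $N$. For closed surfaces, Gon\c{c}alves and Guaschi~\cite{GonGua} determined when every map $M\to N$ collapses an orbit of $\tau$.

Gon\c{c}alves, Guaschi and Laass~\cite{GGL1} refined the question as follows. A class $\beta\in[M,N]$ has the \emph{Borsuk-Ulam property with respect to $\tau$} if for each $f\in\beta$, the equation $f(\tau(x))=f(x)$ has a solution. They posed the problem of classifying these classes for all closed surfaces $M$ and $N$, and solved it for selfmaps of the torus $\torus$ and of the Klein bottle $\klein$. They treated maps from $\torus$ to $\klein$ in~\cite{GGL2,GGL3}. The thesis~\cite{Laass} also considers maps from $\klein$ to $\torus$, and the target $\mathbb{S}^2$. Later work concerns other spaces, such as torus bundles~\cite{GLS}. For aspherical targets, the classifications that we know of all require $\chi(M)=\chi(N)=0$.

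In this paper, $M$ and $\tau$ are arbitrary and $N$ is aspherical. Let $\Sigma=M/\tau$ and $G=\pi_1(\Sigma)$, and let $\theta\colon G\to\z_2$ be the epimorphism with kernel $\pi_1(M)$. We have three main results. First suppose that $N=\torus=\R^2/\z^2$. Given $f\in\beta$, let $\delta\colon\pi_1(M)\to\z^2$ be the homomorphism induced by $f-f\circ\tau$, and let $L$ be its image.

\begin{theorem}\label{th:torus}
Let $\tau$ be a free involution of a closed surface $M$, and let $\beta=[f]\in[M,\torus]$.
\begin{enumerate}[(a)]
\item If $\Sigma$ is orientable, then $\beta$ has the Borsuk-Ulam property if and only if $\deg(f-f\circ\tau)\neq0$.
\item Suppose that $\Sigma$ is a sphere with $l\geq 1$ crosscaps, and let $G=\langle\xi_1,\ldots,\xi_l\mid\xi_1^2\cdots\xi_l^2\rangle$ be the corresponding presentation. Let $I=\{i\mid\theta(\xi_i)\neq0\}$. If $L$ has rank $2$, let $d=\sum_{i\notin I}m_in_i$, where $(m_i,n_i)$ are the coordinates of $\delta(\xi_i)$ in a basis of $L$. Otherwise let $d=0$. Then $\beta$ has the Borsuk-Ulam property if and only if there exists $g\in G\setminus\pi_1(M)$ such that $f_\#(g^2)\in2\z^2$ and
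\begin{equation}\label{eq:ind}
d+\#\{i\in I\mid\delta(\xi_ig^{-1})\in2L\}\quad\text{is odd.}
\end{equation}
\end{enumerate}
\end{theorem}

The conditions on $g$ depend only on the class of $\delta(\xi_ig^{-1})$ in $L/2L$ for one fixed $i\in I$, so there are at most four cases to test. Theorem~\ref{th:torus} contains~\cite[Theorems~1 and~2]{GGL1} (see Remark~\ref{rem:recover}).

Nielsen theory divides the collapsed orbits of a map into classes, each of which has an index. This was developed for the Borsuk-Ulam problem by Cotrim and Vendr\'uscolo~\cite{CotVen}, see also~\cite{MelVen}, and we recall the version that we need in Section~\ref{sec:prelim}. We call $\beta$ \emph{essential} if one of the indices is non zero. An essential class has the Borsuk-Ulam property, and the proof of Theorem~\ref{th:torus} shows that the converse holds if $N=\torus$.

The converse fails if $N=\klein$. Let $\nu\colon\pi_1(\klein)=\z\rtimes\z\to\z$ be the second projection. For $\beta=[f]\in[M,\klein]$, let $n\geq0$ generate the image of $\nu f_\#-\nu (f\circ\tau)_\#\colon H_1(M)\to\z$. If $\beta$ is inessential and $n>0$, we define an explicit integer $\kappa\in\{0,1,2\}$ in Section~\ref{sec:klein}.

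\begin{theorem}\label{th:klein}
Let $\tau$ be a free involution of a closed surface $M$, and let $\beta\in[M,\klein]$ be inessential.
\begin{enumerate}[(a)]
\item If $n=0$, then $\beta$ does not have the Borsuk-Ulam property.
\item If $n>0$, then $\beta$ has the Borsuk-Ulam property if $-\chi(M)<\kappa(n-4)$, and does not have it if $-\chi(M)\geq\kappa n+44$.
\end{enumerate}
Further, if $\Sigma$ is orientable of genus at least $2$, then $[M,\klein]$ contains inessential classes that have the Borsuk-Ulam property.
\end{theorem}

Propositions~\ref{prop:n0} and~\ref{prop:index} determine which classes are essential. If $M=\klein$ then $n=0$, so part~(a) covers the situation of~\cite[Theorem~3]{GGL1}. Part~(b) is not a complete classification: we leave open the inessential classes with $n>0$ and $\kappa(n-4)\leq-\chi(M)<\kappa n+44$.

Our third result shows that the problem posed in~\cite{GGL1} has no algorithmic solution for any of the remaining aspherical targets.

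\begin{theorem}\label{th:hyp}
Let $M$ and $N$ be closed surfaces such that $\chi(M)\leq-70$ and $\chi(N)<0$, and let $\tau$ be any free involution of $M$. There is no algorithm that, given the images of a fixed set of generators under a homomorphism $\pi_1(M)\to\pi_1(N)$, decides whether the corresponding homotopy class has the Borsuk-Ulam property with respect to $\tau$.
\end{theorem}

There are five further sections. In Section~\ref{sec:prelim}, we recast the braid criterion of~\cite{GGL1} in a form that allows us to cut and paste $\Sigma$. Theorem~\ref{th:torus} is proved in Section~\ref{sec:torus}. In Section~\ref{sec:levels}, we study certain curves on $\Sigma$ associated with a map to $\klein$, and we use them in Section~\ref{sec:klein} to prove Theorem~\ref{th:klein}. Section~\ref{sec:hyp} contains the proof of Theorem~\ref{th:hyp}, which is based on Mihailova's fibre product construction~\cite{Mih}.

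\section{Preliminaries and generalities}\label{sec:prelim}

Let $\Gamma$ be a group of diffeomorphisms of a contractible manifold $X$. Suppose that $\Gamma$ preserves a closed submanifold $D$ of codimension $2$ whose components are contractible. A \emph{marked surface} is a closed, connected surface $\Sigma$ together with a homomorphism $\rho\colon G=\pi_1(\Sigma)\to\Gamma$, called its \emph{holonomy}. We denote the orientation character of $\Sigma$ by $w\colon G\to\{\pm1\}$.

The $\rho$-equivariant maps $\widetilde\Sigma\to X$ are the sections of a bundle over $\Sigma$ with contractible fibre. So they exist, they may be prescribed over a subcomplex, and any two are equivariantly homotopic. We say that the marked surface is \emph{liftable} if one of these maps avoids $D$. Let $\widetilde\Gamma$ be the group of all lifts of elements of $\Gamma$ to the universal covering of $X\setminus D$.

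\begin{lemma}\label{lem:lift}
A marked surface is liftable if and only if $\rho$ lifts to a homomorphism $G\to\widetilde\Gamma$. In particular, it is liftable if $\rho$ factors through a free group.
\end{lemma}

\begin{proof}
An equivariant map $\widetilde\Sigma\to X\setminus D$ lifts to the universal covering, and this determines a lift of $\rho$. Conversely, a lift of $\rho$ makes $G$ act on this simply-connected space. Since $\widetilde\Sigma$ is a free $G$-complex of dimension $2$, it admits an equivariant map to that space.
\end{proof}

Let $N$ be a closed aspherical surface, and let $\pi=\pi_1(N)$. We take $X=\widetilde N\times\widetilde N$ and $\Gamma=(\pi\times\pi)\rtimes\langle s\rangle$, where $s$ exchanges the factors. We take $D$ to be the union of the submanifolds $\Delta_\gamma=\{(\gamma y,y)\mid y\in\widetilde N\}$, where $\gamma\in\pi$. Then:
\begin{equation}\label{eq:action}
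(\gamma_1,\gamma_2)\Delta_\gamma=\Delta_{\gamma_1\gamma\gamma_2^{-1}}\quad\text{and}\quad s\Delta_\gamma=\Delta_{\gamma^{-1}}.
\end{equation}
The $\z_2$-equivariant maps $M\to N\times N$ are exactly those of the form $(f,f\circ\tau)$. Passing to universal coverings, $\beta=[f]$ determines a holonomy $\rho_\beta\colon G\to\Gamma$, up to conjugation, whose projection onto $\langle s\rangle$ is $\theta$. Every homomorphism with this projection arises in this way, and $f_\#$ is the first component of its restriction to $\pi_1(M)$. By construction:
\begin{center}
\emph{$\beta$ has the Borsuk-Ulam property if and only if $(\Sigma,\rho_\beta)$ is not liftable.}
\end{center}
Here $\widetilde\Gamma$ is the braid group $B_2(N)$, so Lemma~\ref{lem:lift} is the criterion of~\cite[Section~2]{GGL1}.

We return to the general setting. Let $F\colon\widetilde\Sigma\to X$ be equivariant and transverse to $D$, let $\Delta$ be a component of $D$, and let $G_\Delta\subset G$ be its stabiliser. The set $F^{-1}(\Delta)/G_\Delta$ is finite. We count its points with signs if $G_\Delta$ preserves the product of an orientation of $\widetilde\Sigma$ and a coorientation of $\Delta$, and modulo $2$ otherwise. The result is the \emph{index} of $\Delta$. It does not depend on $F$, since a transverse equivariant homotopy provides a compact cobordism. We call the marked surface, or the class $\beta$, \emph{essential} if some index is non zero. An essential marked surface is not liftable.

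If a separating simple closed curve has trivial holonomy, then $(\Sigma,\rho)$ is a \emph{connected sum} of marked surfaces $(\Sigma_1,\rho_1)$ and $(\Sigma_2,\rho_2)$, and $\rho$ factors through $\pi_1(\Sigma_1)\ast\pi_1(\Sigma_2)$. If a non-separating two-sided curve has trivial holonomy, then $\Sigma$ is obtained from a marked surface $(\Sigma_1,\rho_1)$ by adding a \emph{tube}, and $\rho$ factors through $\pi_1(\Sigma_1)\ast\z$. The image of $1\in\z$ is the holonomy of the tube. A summand $\rp$ is a \emph{crosscap}, and a torus summand with trivial holonomy is a \emph{trivial handle}. We shall use the following standard facts.
\begin{enumerate}[(P1)]
\item Equivariant maps may be extended over tubes and necks along arcs in $X\setminus D$, without creating new intersections with $D$. So connected sums and the addition of tubes preserve liftability, and trivial handles do not change the indices.
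\item We may slide the summand $\Sigma_2$ around a loop $\gamma$ in $\Sigma_1$ if $w(\gamma)=1$ or if $\Sigma_2$ is a crosscap. This homeomorphism of $\Sigma$ conjugates $\rho_2$ by $\rho_1(\gamma)$ and leaves $\rho_1$ unchanged. Similarly, sliding a foot of a tube around an orientation-preserving loop $\gamma$ multiplies its holonomy by $\rho_1(\gamma)$.
\item If $Y$ is compact and orientable with at most one boundary component, every symplectic basis of $H_1(Y)$ comes from a decomposition of $Y$ into handles. In particular, a homomorphism from $\pi_1(Y)$ to $\z$ or $\z_2$ vanishes on all but one of the handles of a suitable decomposition.
\item The sum of two crosscaps with the same holonomy is liftable, since its holonomy factors through the map $\langle\xi_1,\xi_2\mid\xi_1^2\xi_2^2\rangle\to\z$ given by $\xi_1\mapsto1$ and $\xi_2\mapsto-1$.
\end{enumerate}

\section{Proof of Theorem~\ref{th:torus}}\label{sec:torus}

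Let $N=\torus$. The difference map $\R^2\times\R^2\to\R^2$ is equivariant, its fibres are contractible, and $D$ is the preimage of $\z^2$. So we may replace $(X,D)$ by $(\R^2,\z^2)$.

An element $h\in\pi_1(M)$ acts on $\R^2$ as the translation by $\delta(h)$. An element $g\notin\pi_1(M)$ acts on $\R^2\times\R^2$ by $(y_1,y_2)\mapsto(y_2+p,y_1+q)$, where $p,q\in\z^2$ and $p+q=f_\#(g^2)$. So it acts on $\R^2$ as the half-turn with centre $(p-q)/2$. This centre is \emph{integral} (it belongs to $\z^2$) if and only if $f_\#(g^2)\in2\z^2$. The $G$-orbit of a centre is a coset of $L$, and the centres of $g$ and $g'$ lie in the same orbit if and only if $\delta(g'g^{-1})\in2L$.

\begin{proposition}\label{prop:orientable}
If $\Sigma$ is orientable and $\deg(f-f\circ\tau)=0$, then $(\Sigma,\rho_\beta)$ is liftable.
\end{proposition}

\begin{proof}
By~(P3), there are standard generators $a_1,b_1,\ldots,a_g,b_g$ of $G$ such that $\theta$ is non zero only on $a_1$. Since translations commute, the surface relation implies that the half-turn $\rho_\beta(a_1)$ commutes with the translation $\rho_\beta(b_1)$. Hence $\rho_\beta(b_1)$ is trivial, and $\Sigma$ is obtained by adding a tube to a marked surface $\Sigma_1$ whose holonomy consists of translations. Let $\varphi\colon\Sigma_1\to\torus$ induce this holonomy.

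The surface $M$ consists of two copies of $\Sigma_1$ joined by two tubes. Up to homotopy, $f-f\circ\tau$ is equal to $\varphi$ on one copy and to $-\varphi$ on the other, and it maps the tubes to arcs. So $\deg(f-f\circ\tau)=2\deg\varphi$, and $\deg\varphi=0$. The two components of $\varphi$ thus span an isotropic subgroup of $H^1(\Sigma_1;\z)$. By~(P3), $\varphi_\#$ kills one generator of each handle of a suitable decomposition, and so it factors through a free group. The result follows from Lemma~\ref{lem:lift} and~(P1).
\end{proof}

The non-orientable case requires the following version of Euclid's algorithm. The same operations appear in the work of McCarthy and Pinkall~\cite{McP} on the homology of non-orientable surfaces.

\begin{lemma}\label{lem:euclid}
Let $v_1,\ldots,v_r$ generate a free Abelian group $L$ of rank at most $2$. Using the operations $v_i\mapsto-v_i$ and $v_i\mapsto v_i\pm2v_j$, where $j\neq i$, we may arrange that the coordinates of every $v_i$ in some basis of $L$ belong to $\{0,1\}$.
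\end{lemma}

\begin{proof}
Suppose that $L=\z$. If $0<|v_j|<|v_i|$, one of the operations decreases $|v_i|$. So we may arrange that the non-zero $v_i$ are all equal and positive, and they are then equal to $1$.

If $L$ has rank $2$, apply this to the images of the $v_i$ under an epimorphism $\lambda\colon L\to\z$. After renumbering, $\lambda(v_1)=1$ and $\lambda(v_i)\in\{0,1\}$ for all $i$. The elements $v_i'=v_i-\lambda(v_i)v_1$, where $i\geq2$, generate $\ker\lambda$. The operations on the $v_i'$ are realised by $v_i\mapsto-v_i+2\lambda(v_i)v_1$ and $v_i\mapsto v_i\pm2(v_j-\lambda(v_j)v_1)$. These are compositions of permitted operations that preserve $\lambda(v_i)$. We conclude by applying the first case to the $v_i'$.
\end{proof}

\begin{proposition}\label{prop:nonorientable}
Suppose that $\Sigma$ is non orientable.
\begin{enumerate}[(a)]
\item The index of $p\in\z^2$ is odd if and only if $p$ is the centre of an element $g\notin\pi_1(M)$ that satisfies~(\ref{eq:ind}).
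\item If all of the indices are even, then $(\Sigma,\rho_\beta)$ is liftable.
\end{enumerate}
\end{proposition}

\begin{proof}
If $i\in I$, then $\xi_i^2$ has trivial holonomy. So $\Sigma$ is the connected sum of the crosscaps indexed by $I$, whose holonomies are half-turns, and of a marked surface $\Sigma_1$ whose holonomy consists of translations.

(a) Map the universal covering $\mathbb{S}^2$ of each of these crosscaps by orthogonal projection onto a small disc around its centre. The crosscap then contributes one point to the orbit of its centre if this is integral, and nothing else.

If $L$ has rank at most $1$, we may map $\widetilde\Sigma_1$ into an $L$-invariant line that avoids $\z^2$. If $L$ has rank $2$, the map $\Sigma_1\to\R^2/L$ has degree $d$ modulo $2$, because the classes $\xi_i$, $i\notin I$, are orthonormal for the mod $2$ intersection form of $\Sigma_1$. The orbit of $p$ projects to one point of $\R^2/L$ if $p$ is a centre, and to two points otherwise. Adding the contributions proves~(a).

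(b) Since the holonomy of $\Sigma_1$ is Abelian, $\Sigma_1$ is a connected sum of marked tori and of a marked surface $\Sigma_2$ that is a sphere, a projective plane or a Klein bottle. On the sum of one of these tori and a crosscap indexed by $I$, we have $w=(-1)^\theta$. So this sum is also a sum of three crosscaps whose holonomies are half-turns.

In this way, $\Sigma$ becomes the sum of $\Sigma_2$ and of crosscaps whose holonomies are half-turns $r_1,\ldots,r_m$. The holonomy of $\Sigma_2$ kills the torsion of $H_1(\Sigma_2)$. So it is trivial, or else $\Sigma_2$ is a sphere with one tube whose holonomy is a translation $v_0$. In both cases, $\Sigma_2$ is liftable.

Measuring from the centre of $r_1$, write $r_i(z)=v_i-z$, so that $v_1=0$. Then $L$ is generated by $v_2,\ldots,v_m$, together with $v_0$ if there is a tube. We claim that the operations of Lemma~\ref{lem:euclid} on these generators are realised by~(P2). Let $i\geq2$. Sliding the $i$th crosscap through the first one replaces $v_i$ by $-v_i$. If $j\geq2$, the loop through the $j$th and the first crosscaps preserves orientation, and its holonomy is the translation $v_j$. Sliding the $i$th crosscap around this loop (if $j\neq i$), or around the tube (for $j=0$), replaces $v_i$ by $v_i\pm2v_j$. Sliding a foot of the tube twice around this loop replaces $v_0$ by $v_0\pm2v_j$, and exchanging the names of the feet replaces $v_0$ by $-v_0$. This proves the claim.

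By Lemma~\ref{lem:euclid}, we may thus suppose that $r_i=r_j$ whenever $v_i\equiv v_j\bmod2L$, that is, whenever their centres lie in the same orbit. A crosscap whose centre is not integral is liftable, using a constant map. Since $\Sigma_2$ is liftable and the indices are even, each integral centre occurs for an even number of crosscaps. We conclude using~(P4) and~(P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:torus}]
If $\Sigma$ is orientable and $f-f\circ\tau$ has non-zero degree, then this map takes the value $0$ for every $f\in\beta$. Together with Proposition~\ref{prop:orientable}, this proves~(a). Part~(b) follows from Proposition~\ref{prop:nonorientable}.
\end{proof}

\begin{remark}\label{rem:recover}
If $\Sigma$ is orientable, the indices are integers and $\deg(f-f\circ\tau)$ is twice their sum over the orbits. So in all cases, a class in $[M,\torus]$ has the Borsuk-Ulam property if and only if it is essential.

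Now let $M=\torus$. If $\Sigma=\torus$ then $\delta=0$, and no class has the property. If $\Sigma=\klein$, write $G=\langle a,b\mid abab^{-1}\rangle$, $\pi_1(M)=\langle a,b^2\rangle$, $\xi_1=ab$ and $\xi_2=b^{-1}$. Then $L$ is generated by $\delta(\xi_1\xi_2^{-1})=2f_\#(a)$, and $f_\#(g^2)$ is an odd multiple of $f_\#(b^2)$. The criterion becomes $f_\#(a)\neq0$ and $f_\#(b^2)\in2\z^2$, which is~\cite[Theorem~2]{GGL1}.
\end{remark}

\section{Level curves of maps to the Klein bottle}\label{sec:levels}

Let $\pi_1(\klein)$ act on $\R^2$ by the maps $(x,y)\mapsto((-1)^kx+m,y+k)$, where $m,k\in\z$. On $\R^2\times\R^2$, set $t=y_1-y_2$, and set $u_j=x_1-(-1)^jx_2$ for $j\in\z$. As in Section~\ref{sec:torus}, we may forget $y_1+y_2$. So we take $X=\R^3$, with coordinates $(x_1,x_2,t)$, and $D$ is the union of the lines $\{t=j,\ u_j=p\}$, where $j,p\in\z$.

The group $G$ acts separately on the $(x_1,x_2)$-plane and on the $t$-line. On the latter, $\pi_1(M)$ acts through the group of translations $n\z$, and the other elements act as reflections. The stabiliser of the plane $t=j$ acts on the $u_j$-line by isometries that preserve $\z$. We use the same letters for the coordinates and for the components of an equivariant map.

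The proof of the next lemma uses the idea of Stallings' binding ties~\cite{Sta}.

\begin{lemma}\label{lem:connected}
Let $G$ act on $\R$ by isometries that preserve $\z$. There is an equivariant function $\phi\colon\widetilde\Sigma\to\R$, transverse to $\z$, such that for each orbit $O\subset\z$, the set $\phi^{-1}(O)/G$ is empty or a single circle.

Suppose that the image of $G$ is infinite dihedral, and let $t_0<t_1$ be consecutive centres of reflections. Then we may also arrange that the circles corresponding to the integers in $(t_0,t_1)$ are parallel copies of one curve $S$, and that all of the circles are disjoint from an orientable subsurface with one boundary component and of genus $g$, where $2g\geq-\chi(\Sigma)-4$.
\end{lemma}

\begin{proof}
If $G$ fixes a non-integral point, take $\phi$ to be constant. If the image is generated by a reflection with integral centre, the corresponding class in $H^1(\Sigma;\z_2)$ is dual to a connected curve. We take a small section of the associated line bundle that vanishes along this curve. If the image is infinite cyclic, the corresponding primitive class in $H^1(\Sigma;\z)$ is dual to a connected two-sided curve. We take $\phi$ to be locally constant outside the preimage of a collar of this curve, and monotone across the collar.

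In the remaining case, the image is the free product $\langle r_0\rangle\ast\langle r_1\rangle$, where $r_i$ is the reflection in $t_i$. Choose $\phi$ transverse to the orbits of $t_0$ and $t_1$, and let $C_0,C_1\subset\Sigma$ be their preimages. Suppose that $C_0\cup C_1$ has as few components as possible. Each component of its complement, which we call a region, has a lift that is mapped into $(t_0,t_1)$. If a region were adjacent to two components of $C_i$, we could push $\phi$ across $t_i$ along an arc joining them, and replace them by their band sum. So each region is adjacent to at most one component of $C_i$.

Let $r_i$ send a region to the region on the other side of this component, and fix it if there is no such component. This defines a transitive right action of $\langle r_0\rangle\ast\langle r_1\rangle$ on the set of regions. A loop based in a region $R$ that crosses $C_{i_1},\ldots,C_{i_m}$ in turn acts on $\R$ as $r_{i_1}\cdots r_{i_m}$, and this element fixes $R$. Every element arises in this way, so $R$ is the only region, and $C_0$ and $C_1$ are connected.

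If $C_0$ is one-sided, let $S$ be the boundary of a regular neighbourhood of $C_0$. Otherwise let $S$ be the boundary of a regular neighbourhood of the union of $C_0$ and an arc in $R$ that joins its two sides. Then $S$ is a connected curve that separates $C_0$ from $C_1$. We may redefine $\phi$ on $R$ so that it crosses the integers of $(t_0,t_1)$ monotonically in a collar of $S$, and nowhere else.

The part $R'$ of $R$ between $S$ and $C_1$ has at most three boundary components, and $-\chi(R')\geq-\chi(\Sigma)-1$. Writing $R'$ as a sum of $g$ handles and at most two crosscaps, with discs removed, we obtain $-\chi(R')\leq2g+3$.
\end{proof}

\begin{proposition}\label{prop:n0}
Suppose that $n=0$, so that $G$ fixes a unique point $j$ of the $t$-line. If $j\notin\z$, then $(\Sigma,\rho_\beta)$ is liftable. If $j\in\z$, apply Lemma~\ref{lem:connected} to the action on the $u_j$-line. If $\theta$ vanishes on all of the resulting circles, then $(\Sigma,\rho_\beta)$ is liftable. Otherwise $\beta$ is essential.
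\end{proposition}

\begin{proof}
If $j\notin\z$, take $t\equiv j$. If $j\in\z$, choose $(x_1,x_2)$ so that $u_j=\phi$, and let $t-j$ be a small section of the line bundle defined by $\theta$. The intersections with $D$ are the zeros of this section on the circles, and different circles correspond to different orbits of lines. Generically, the number of zeros on a circle $C$ is equal to $\theta(C)$ modulo $2$. If $\theta(C)=0$ for every $C$, we may choose the section to have no zeros on these circles.
\end{proof}

\emph{In the rest of this section, we suppose that $n>0$.} Let $\Lambda$ be the image of $(\rho_\beta,w)\colon G\to\Gamma\times\{\pm1\}$. Let $\widehat\Sigma$ be the corresponding regular covering of $\Sigma$, with a fixed orientation. Equivariant maps descend to $\widehat\Sigma$, and from now on holonomies are taken in $\Lambda$. Let $\Lambda_j\subset\Lambda$ be the stabiliser of the plane $t=j$. We define characters $\varepsilon,\eta\colon\Lambda_j\to\{\pm1\}$ by:
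\[
\varepsilon=(-1)^\theta w\quad\text{and}\quad\eta=\varepsilon\cdot(\text{the sign of the action on the $u_j$-line}).
\]

Let $t\colon\widehat\Sigma\to\R$ be equivariant and transverse to $\z$. We orient $t^{-1}(j)$ as the boundary of $\{t\leq j\}$. An element of $\Lambda_j$ preserves this orientation if and only if $\varepsilon$ takes the value $1$ on it. The components of $t^{-1}(j)/\Lambda_j$ are the \emph{curves of level $j$}. Lifting such a curve once in the positive direction gives its holonomy $h\in\Lambda_j$, and $\varepsilon(h)=1$. We call an element of $\Lambda_j$, or a curve with this holonomy, \emph{admissible} if it fixes a non-integral point of the $u_j$-line.

\begin{lemma}\label{lem:admissible}
Given $t$, we may choose $(x_1,x_2)$ so as to avoid the lines of $D$ in the plane $t=j$ if and only if all of the curves of level $j$ are admissible. Further, $(\Sigma,\rho_\beta)$ is liftable if and only if $t$ may be chosen so that this holds for every $j$.
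\end{lemma}

\begin{proof}
If the lines are avoided, then $u_j$ maps each component of $t^{-1}(j)$ into an interval $(p,p+1)$, where $p\in\z$. The holonomy preserves this interval, and so fixes its midpoint. Conversely, along an admissible curve, we may choose $(x_1,x_2)$ so that $u_j$ is a non-integral constant. We may do this simultaneously for all admissible curves, and then extend $(x_1,x_2)$ to $\widehat\Sigma$. Finally, a map that avoids $D$ may be perturbed so that $t$ is transverse to $\z$.
\end{proof}

We now modify the level curves by adding trivial handles. This type of stabilisation is familiar from the classification of surface symmetries~\cite{Liv}.

\begin{lemma}\label{lem:surgery}
Let $h$ be the holonomy of a curve of level $j$, and let $\gamma\in\Lambda_j$. Each of the following changes may be made by adding one trivial handle, without altering the levels outside the orbit of $j$.
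\begin{enumerate}[(1)]
\item If $\varepsilon(\gamma)=1$, replace the curve by two curves with holonomies $\gamma^{-1}$ and $h\gamma$.
\item If $\varepsilon(\gamma)=-1$, replace the curve by one curve with holonomy $(\gamma h\gamma)^{-1}$.
\item Replace the curve and another curve of level $j$, with holonomy $h'$, by one curve with holonomy $h\gamma (h')^{\varepsilon(\gamma)}\gamma^{-1}$.
\end{enumerate}
Consequently, if $\eta$ is non trivial, and if $h$ and $x\in\Lambda_j$ act as translations on the $u_j$-line, then with at most two trivial handles, we may replace the curve by one curve whose holonomy is the translation $\pm(h+2x)$.
\end{lemma}

\begin{proof}
Let $p,q\in t^{-1}(j)$ lie in different orbits. Remove small discs around them on which $t-j$ is a linear coordinate. Glue the two boundary circles by the orientation-reversing map that preserves $t$, and do the same at all translates of the pair $(p,q)$. The new surface is oriented and carries an equivariant function $t$. On the new level set, a strand that arrives at $p$ leaves from $q$, and conversely. Since $\widehat\Sigma$ is connected, we may move $q$ close to $p$ along a path. So the new quotient is the connected sum of $\Sigma$ and a trivial handle.

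For~(1) and~(2), let $p'$ be a point just after $p$ on the given lift of the curve, and let $q=\gamma p'$. Starting from $p$, the new level set runs to $p'$ and jumps to $\gamma^{-1}p$. If $\varepsilon(\gamma)=1$, this closes up a curve with holonomy $\gamma^{-1}$. The other curve runs from $p'$ to $hp$ and jumps to $h\gamma p'$. If $\varepsilon(\gamma)=-1$, the level set continues from $\gamma^{-1}p$ to $\gamma^{-1}h^{-1}p'$, and jumps to $\gamma^{-1}h^{-1}\gamma^{-1}p$.

For~(3), let $p'$ lie on the lift of the second curve, and let $q=\gamma p'$. The level set runs from $p$ to $hp$, jumps to $h\gamma p'$, runs to $h\gamma(h')^{\varepsilon(\gamma)}p'$, and jumps to $h\gamma(h')^{\varepsilon(\gamma)}\gamma^{-1}p$.

For the last statement, if $\varepsilon(x)=-1$, apply~(2) with $\gamma=x$. Otherwise apply~(1) with $\gamma=x$, and rejoin the curves with holonomies $hx$ and $x^{-1}$ using~(3) and an element $\gamma$ such that $\eta(\gamma)=-1$. The resulting translation is $(h+x)-\eta(\gamma)x=h+2x$.
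\end{proof}

\begin{proposition}\label{prop:index}
Suppose that there is a single curve of level $j$, with holonomy $h$. Consider the action of $\Lambda_j$ on the $u_j$-line, and let $e\z$ be its group of translations. Some line of $D$ in the plane $t=j$ has non-zero index if and only if one of the following conditions holds:
\begin{enumerate}[(i)]
\item $h$ is a reflection with integral centre.
\item $h$ is a non-trivial translation, and $\eta$ is trivial.
\item $h$ is a translation by an odd multiple of $e\neq0$, and either $\Lambda_j$ contains no reflection, or it contains a reflection with integral centre.
\end{enumerate}
If none of them holds, all of the curves of level $j$ may be made admissible by adding at most two trivial handles.
\end{proposition}

\begin{proof}
We count the points of the curve at which $u_j$ is an integer. In case~(i), we may choose $u_j$ to stay close to the centre and to cross it exactly once, so the corresponding index is odd. In the other two cases, choose $u_j$ to be strictly monotone along the lifts of the curve. In case~(ii), the indices are integers, and all of the intersections have the same sign. In case~(iii), let $p$ be an integral centre, or any integer if there is no reflection. The orbit of $p$ is $p+e\z$, and the curve meets it an odd number of times.

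Now suppose that none of the conditions holds and that $h$ is not admissible. Then $h$ is a translation by $qe\neq0$, and $\eta$ is non trivial. If $q$ is even, we remove this translation using the last part of Lemma~\ref{lem:surgery}.

If $q$ is odd, then $\Lambda_j$ contains reflections, and they are all admissible. One of them, $\gamma$ say, satisfies $\varepsilon(\gamma)=1$. For otherwise $\eta$ would be trivial on the reflections, and these generate $\Lambda_j$. Lemma~\ref{lem:surgery}(1) then yields two curves whose holonomies are reflections. In both cases, the indices in this plane vanish by Lemma~\ref{lem:admissible} and~(P1).
\end{proof}

\section{Proof of Theorem~\ref{th:klein}}\label{sec:klein}

Suppose that $n>0$ and that $\beta$ is inessential. Fix consecutive centres $t_0<t_1$ on the $t$-line, and choose $t$ as in Lemma~\ref{lem:connected}. Each level is equivalent to exactly one integer in $[t_0,t_1]$. Those in $(t_0,t_1)$ will be called \emph{inner}. Since $t_1-t_0=n/2$, the number $k$ of inner levels satisfies:
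\[
n/2-1\leq k\leq n/2.
\]

All of the inner levels have the same stabiliser $P\subset\Lambda$, which is the kernel of the action on the $t$-line. On $P$, we have $\varepsilon=w$, and $\eta$ does not depend on the level. The elements of $P$ act on the $(x_1,x_2)$-plane as translations or half-turns. Let $L\subset\z^2$ now denote the group of these translations.

A translation $v$ is admissible at level $j$ if and only if $u_j(v)=0$. A half-turn $z\mapsto(m_1,m_2)-z$ is admissible if and only if $m_1+m_2$ is odd, whatever the level. At an inner level, the last part of Lemma~\ref{lem:surgery} holds for translations of the plane, with the same proof.

Let $h\in P$ be the holonomy of the curve $S$. We define $\kappa$ as follows.
\begin{enumerate}[\textbullet]
\item Set $\kappa=0$ if $k\leq1$, if $h$ is a translation in $2L$, or if $P$ contains an admissible half-turn $\gamma$ such that $w(\gamma)=1$.
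\item Otherwise $h$ is a translation, by Proposition~\ref{prop:index}(i). Set $\kappa=1$ if there exist $h_0,h_1\in h+2L$ and a translation $x\in P$ such that:
\begin{equation}\label{eq:kappa}
u_0(h_0)=u_1(h_1)=0,\qquad w(x)=-1\qquad\text{and}\qquad h_1-h_0=2x.
\end{equation}
\item Set $\kappa=2$ in all other cases.
\end{enumerate}

The image $\overline P$ of $P$ in the isometry group of the plane is $L$ or $L\rtimes\z_2$. So $L/2L$ embeds in $H_1(\overline P;\z_2)$. For any transverse equivariant function $t$, the curves of a given inner level have a total class in $H_1(\overline P;\z_2)$. This class does not depend on $t$, because a transverse homotopy provides a cobordism with holonomy in $P$. It is thus the class of $h$. In particular, $\kappa$ does not depend on the choice of $S$.

\begin{proposition}\label{prop:upper}
If $-\chi(M)\geq\kappa n+44$, then $(\Sigma,\rho_\beta)$ is liftable.
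\end{proposition}

\begin{proof}
The subsurface of Lemma~\ref{lem:connected} has genus $g\geq\kappa n/4+9$, and its holonomy lies in $P$. Apply~(P3) to the linear part of this holonomy, and then to each of the two coordinates of the translations on the remaining handles. We obtain $g-3\geq\kappa n/4+6$ trivial handles that are disjoint from the level curves. Removing them changes neither $\Lambda$, nor the level curves, nor the indices. By Lemma~\ref{lem:admissible} and~(P1), it suffices to make all of the level curves admissible by adding back at most $\kappa n/4+6$ trivial handles.

By Proposition~\ref{prop:index}, four handles suffice for those of $t_0$ and $t_1$ that are integers. If $k\leq1$, two more complete the proof. So let $k\geq2$, in which case there are inner levels of both parities.

After modifying one inner level, we may \emph{spread} the result. That is, we compose $t$ with an equivariant diffeomorphism of $\R$ that stretches a small neighbourhood of this level over all of the inner levels. Every inner level then consists of parallel copies of the modified curves. Note also that if $h$ is a non-trivial translation, then $u_0(h)\neq0$ or $u_1(h)\neq0$, and so $\eta$ is non trivial by Proposition~\ref{prop:index}(ii).

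Suppose that $\kappa=0$. If $h$ is a half-turn or acts trivially, it is already admissible at all inner levels. If $h\in2L\setminus\{0\}$, we remove this translation with two handles and spread the result. Otherwise let $\gamma$ be an admissible half-turn such that $w(\gamma)=1$. Then $h\gamma$ is also admissible. For if not, $u_0(h)$ would be odd and $h\gamma$ would have integral centre on the $u_0$-line, so condition~(iii) of Proposition~\ref{prop:index} would hold at an even inner level. We apply Lemma~\ref{lem:surgery}(1) and spread the result.

Suppose that $\kappa\geq1$. Then $u_i(h)\in2u_i(L)$ for $i=0,1$, since otherwise the last paragraph of the proof of Proposition~\ref{prop:index} would provide an admissible half-turn $\gamma$ with $w(\gamma)=1$. So there exist $h_0,h_1\in h+2L$ such that $u_0(h_0)=u_1(h_1)=0$. If $\kappa=1$, we choose them to satisfy~(\ref{eq:kappa}).

By symmetry, assume that at most $k/2$ of the inner levels are odd. We replace $h$ by $\pm h_0$ using two handles, and spread the result. The even inner levels are now admissible. At each odd inner level, we replace $\pm h_0$ by $\pm h_1$. This requires at most two handles, and only one if $\kappa=1$, by Lemma~\ref{lem:surgery}(2) with $\gamma=x^{\pm1}$. In all, we have used at most $6+\kappa k/2\leq6+\kappa n/4$ handles.
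\end{proof}

\begin{proposition}\label{prop:lower}
If $(\Sigma,\rho_\beta)$ is liftable, then $-\chi(M)\geq\kappa(n-4)$.
\end{proposition}

\begin{proof}
Since $n>0$, we have $\chi(M)\leq0$, so we may suppose that $\kappa\geq1$. By Lemma~\ref{lem:admissible}, we may choose a new function $t$ for which all of the level curves are admissible. No admissible half-turn in $P$ satisfies $w=1$. So the holonomy of each curve of an inner level $j$ is a translation in $L\cap\ker u_j$.

Let $j$ and $j+1$ be inner levels. The surface $t^{-1}([j,j+1])/P$ embeds in $\Sigma$, and its holonomy lies in $P$. For each of its components $Y$, let $c(Y)\in L/2L$ be the total class of the boundary curves of level $j$. This is also the total class of those of level $j+1$. The sum of the $c(Y)$ is the class of $h$, which is non zero. Since $L\cap\ker u_j$ is cyclic, the $c(Y)$ take at most one non-zero value. Hence $c(Y)$ is the class of $h$ for some $Y$.

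This component has boundary curves with non-trivial holonomy at both levels, so it is not contained in a disc. Let $Y_j$ be the union of $Y$ and of the discs in $\Sigma$ that are bounded by its boundary curves. The $k-1$ surfaces $Y_j$ have disjoint interiors, and none of their boundary curves bounds a disc. Therefore $-\chi(\Sigma)\geq\sum_j-\chi(Y_j)$.

We claim that $-\chi(Y_j)\geq\kappa$. If $Y_j$ were planar, its holonomy would consist of translations, and those of its oriented boundary curves would sum to zero. Since $\ker u_j\cap\ker u_{j+1}=0$, those of level $j$ would also sum to zero, which contradicts $c(Y)\neq0$. As $Y_j$ has at least two boundary components, it follows that $\chi(Y_j)\leq-1$, with equality only if $Y_j$ is a projective plane with two holes.

In this last case, the two boundary translations $h'$ and $h''$ belong to $h+2L$ and satisfy $h'h''=x^2$, where $w(x)=-1$. Since $h'+h''\neq0$, the element $x$ is a translation. So~(\ref{eq:kappa}) has a solution, and $\kappa=1$. This proves the claim. Hence $-\chi(M)=-2\chi(\Sigma)\geq2\kappa(k-1)\geq\kappa(n-4)$.
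\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:klein}]
Part~(a) follows from Proposition~\ref{prop:n0}, and part~(b) follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

Now let $\Sigma$ be orientable of genus $g\geq2$. By~(P3), we may choose standard generators such that $\theta$ is non zero precisely on $a_1$ and $a_2$. Let $n\geq4$ be even. Consider the following elements of $(\pi\times\pi)\rtimes\langle s\rangle$, where $m$ is odd:
\[
r_m(x_1,y_1,x_2,y_2)=(x_2,y_2,-x_1,y_1-m),\qquad\lambda(x_1,y_1,x_2,y_2)=(x_1+2,y_1,x_2,y_2).
\]
Send $a_1,b_1,a_2,b_2$ to $r_1,\lambda,r_{n+1},\lambda^{-1}$ respectively, and send the other generators to the identity. The commutators $[r_1,\lambda]$ and $[r_{n+1},\lambda^{-1}]$ translate $(x_1,x_2)$ by $(-2,-2)$ and $(2,2)$ respectively, and fix $y_1$ and $y_2$. So this defines a holonomy, and hence a class $\beta$.

Here $t_0=1/2$, $t_1=(n+1)/2$ and $\overline P=2\z^2\rtimes\{\pm\mathrm{Id}\}$, so no half-turn is admissible. We may take $C_0=b_1$, $C_1=b_2$ and $S=[a_1,b_1]$. Then $h=\pm(2,2)\notin2L$. We have $u_0(h)=0$, $u_1(h)=\pm4$, $e=2$ and $\eta(r_1^2)=-1$, so $\beta$ is inessential by Proposition~\ref{prop:index}. Since $w$ is trivial, $\kappa=2$. By part~(b), $\beta$ has the Borsuk-Ulam property if $n>2g+2$.
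\end{proof}

\begin{remark}
Adding a crosscap with trivial holonomy to these examples gives inessential classes with $\kappa=1$. So each of the two non-zero values of $\kappa$ occurs with $n$ arbitrarily large.
\end{remark}

\section{Proof of Theorem~\ref{th:hyp}}\label{sec:hyp}

Borisov~\cite{Bor} constructed a group with twelve defining relations whose word problem is unsolvable. Every countable group with $m$ defining relations embeds in a two-generator group with $m$ defining relations~\cite{HNN}. So there is a group
\[
Q=\langle c,d\mid R_1,\ldots,R_{12}\rangle
\]
with unsolvable word problem. We shall associate a homotopy class $\beta_\omega$ with each word $\omega$ in $c$ and $d$. The use of Mihailova's construction~\cite{Mih} to produce unsolvable orbit problems is well known, see~\cite{BMV} for example. The additional point here is that when $\omega=1$ in $Q$, the coincidences can be removed geometrically.

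Let $\chi(N)<0$. Then $N$ has a handle, so it contains simple loops $a$ and $b$ that meet only at the base point, where they cross transversally. This handle lifts homeomorphically to a finite orientable covering of genus at least $3$. To see this, first take the orientation covering if necessary, and then a double covering dual to a non-separating curve that is disjoint from the handle.

Let $E\subset\pi=\pi_1(N)$ be the fundamental group of this covering. It has standard generators $a,b,c,c',d,d',\ldots$, where $c$ and $d$ belong to different handles. Killing all of the generators except $c$ and $d$ gives an epimorphism onto the free group on $\{c,d\}$. We thus obtain a homomorphism $q\colon E\to Q$ such that $q(a)=q(b)=1$, $q(c)=c$ and $q(d)=d$.

We use the triple $(\Gamma,X,D)$ of Section~\ref{sec:prelim}. Let $T$ be the marked torus whose generators have holonomies $(a,1)$ and $(1,b)$. The product of the lifts of the loops $a$ and $b$ is an equivariant map. It meets $D$ transversally over a single point of $T$, and this intersection lies in the orbit of $\Delta_1$.

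\begin{lemma}\label{lem:rest}
Let $\Sigma'$ be a closed surface with holonomy $g\mapsto s^{\theta(g)}$, where $\theta\colon\pi_1(\Sigma')\to\z_2$ is any homomorphism. Then either $\Sigma'$ or $T\mathbin{\#}\Sigma'$ is liftable.
\end{lemma}

\begin{proof}
If $\Sigma'$ is orientable, then $\theta$ factors through $\z$. Otherwise $\Sigma'$ is a sum of crosscaps with holonomy $1$ or $s$. By~(P1) and~(P4), it suffices to show that the sum of $T$ and one crosscap with holonomy $s$ is liftable.

Restrict the above equivariant map to the complement of the intersection point. This yields lifts $A,B\in\widetilde\Gamma$ of $(a,1)$ and $(1,b)$ such that $[A,B]$ is a meridian of $\Delta_1$. The involution $s$ fixes $\Delta_1$ pointwise and acts as a half-turn on its normal discs. So $s$ has a lift $\sigma$ whose square is this meridian. The elements $A$, $B$ and $\sigma^{-1}$ satisfy the surface relation $[A,B]\sigma^{-2}=1$, and we apply Lemma~\ref{lem:lift}.
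\end{proof}

Suppose that $\chi(M)\leq-70$. Then $\Sigma$ contains an orientable subsurface of genus $18$ with one boundary component. By~(P3), we may write $\Sigma=T_1\mathbin{\#}\cdots\mathbin{\#}T_{17}\mathbin{\#}\Sigma'$, where the $T_i$ are tori on which $\theta$ vanishes. Given $\omega$, we define a holonomy $\rho_\omega$ as follows.
\begin{enumerate}[\textbullet]
\item The generators of $T_1$ are sent to $(a,1)$ and $(1,b)$, in this order.
\item The generators of $T_2$ are sent to $(1,b)$ and $(\omega a\omega^{-1},1)$, in this order.
\item The first generators of $T_3,\ldots,T_{16}$ are sent to $(c,c),(d,d),(R_1,1),\ldots,(R_{12},1)$ respectively, and their second generators are sent to the identity.
\item On $\Sigma'$, the holonomy is $s^\theta$. We take $T_{17}$ to be a trivial handle or a copy of $T$, in such a way that $T_{17}\mathbin{\#}\Sigma'$ is liftable. This choice does not depend on $\omega$.
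\end{enumerate}
The projection of $\rho_\omega$ onto $\langle s\rangle$ is $\theta$, so $\rho_\omega$ is the holonomy of a class $\beta_\omega\in[M,N]$. By Lemmas~\ref{lem:lift} and~\ref{lem:rest} and~(P1), the marked surface $U=T_3\mathbin{\#}\cdots\mathbin{\#}T_{17}\mathbin{\#}\Sigma'$ is liftable.

\begin{proposition}\label{prop:word}
The class $\beta_\omega$ has the Borsuk-Ulam property if and only if $\omega\neq1$ in $Q$.
\end{proposition}

\begin{proof}
Suppose that $\omega\neq1$ in $Q$. By~(P1), there is an equivariant map that meets $D$ transversally over exactly two points of $\Sigma$. One of them lies in $T_1$ and belongs to the orbit of $\Delta_1$. The other lies in $T_2$ and belongs to the orbit of $(\omega,1)\Delta_1=\Delta_\omega$.

The holonomy of each generator of $G$ is either $s$ or a pair $(\gamma_1,\gamma_2)\in E\times E$ such that $q(\gamma_1)=q(\gamma_2)$. By~(\ref{eq:action}), the set $\{\Delta_\gamma\mid\gamma\in\ker q\}$ is invariant under $G$. It contains $\Delta_1$ but not $\Delta_\omega$. So the index of $\Delta_1$ is odd, and $\beta_\omega$ is essential.

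Now suppose that $\omega=1$ in $Q$. In the free group on $\{c,d\}$, the word $\omega$ is a product of conjugates of the $R_i^{\pm1}$. Hence $(\omega,1)$ belongs to the subgroup generated by $(c,c)$, $(d,d)$ and the $(R_i,1)$. It is therefore the holonomy of an orientation-preserving loop in $U$. Slide $T_2$ around the inverse of this loop, as in~(P2). The generators of $T_2$ then have holonomies $(1,b)$ and $(a,1)$, and the other holonomies are unchanged.

Since $[A,B][B,A]=1$ in the free group on $\{A,B\}$, the holonomy of $T_1\mathbin{\#}T_2$ now factors through this free group. So $T_1\mathbin{\#}T_2$ is liftable, and by~(P1), so is $(\Sigma,\rho_\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
The homomorphism $\pi_1(M)\to\pi_1(N)$ induced by $\beta_\omega$ is the first component of the restriction of $\rho_\omega$. Its values on a fixed set of generators may be computed from $\omega$ by substitution. By Proposition~\ref{prop:word}, an algorithm as in the statement would solve the word problem for $Q$, which is impossible.
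\end{proof}

\end{document}
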